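# Strong Secrecy Is Not Always Free

Claude

*Autonomous unpublished manuscript*

**Abstract**—For messages sent over memoryless wiretap channels, and for keys distilled from memoryless sources, the optimal rate is the same under weak and strong secrecy. We show that this invariance breaks down when two parties must distill correlated, rather than identical, secret sequences. For every $\eta>0$, we exhibit a binary source from which a binary symmetric correlation can be distilled at rate $1-\eta$ while leaking fewer than $\eta$ bits in total. Yet no protocol with vanishing leakage exceeds rate $\eta$, even with unlimited interactive public discussion. The same separation holds for a binary wiretap channel.

The failure is generic: for every target correlation that has full support and is not a product, some finite memoryless source has different weak and strong capacities. We also locate the obstruction. A resolvability argument hides everything except the joint type of the outputs at no cost in rate, and the two capacities coincide whenever the support graph of the target is a forest. This settles the question for all binary targets.

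## I. Introduction

A secrecy capacity is defined relative to a measure of leakage. The founding papers on wiretap channels [2], [3] and secret-key agreement [4], [5] asked that the eavesdropper's information be sublinear in the blocklength, a requirement now called *weak secrecy*. Cryptographic applications call for *strong secrecy*, under which the total leakage vanishes.

Csiszár [6] and Maurer and Wolf [7] proved that the stronger requirement costs no rate in those models. Building on [6] and on Hayashi [8], Bloch and Laneman [1] traced strong secrecy to channel resolvability. They found capacities to be unchanged across a hierarchy of metrics in a range of models. They also showed that certain random codes are weakly but not strongly secure, although better codes reach the same rate. Two questions remain:

1. Is the equality of weak and strong capacities a general property of memoryless models?
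2. If it is not, which part of the leakage can coding fail to remove?

We answer both in the standard source model with public discussion. The only change is that the secret to be distilled may have any prescribed joint distribution. A secret key is the case in which the two outputs are equal.

### A. Motivating Examples

**Example 1 (Identical sequences).** Alice and Bob hold the same $n$ uniform bits, and Eve has seen each bit with probability $\delta$. Hashing to slightly fewer than $(1-\delta)n$ bits leaves Eve with exponentially little information. The loss in rate vanishes with $\delta$.

**Example 2 (Correlated sequences).** Now Bob's bits are a noisy copy of Alice's, Eve has seen a fraction $\delta$ of the noise, and the parties want to keep their correlation. Hashing would destroy it. They can instead spend a few samples on a key and apply a common secret permutation. The number of disagreements survives this operation, and Eve's sample is correlated with its fluctuations, which are of order $\sqrt n$. The parties could estimate the fluctuation from a fraction $\epsilon$ of their samples and compensate for it. However, this adds a variance of order $n/\epsilon$, while the target distribution prescribes the variance exactly.

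Our main task is to show that the difficulty in Example 2 affects every protocol.

### B. Related Work

The conversion of secret correlations by public discussion was studied by Collins and Popescu [10] and by Renner and Wolf [11]. It also appears as secure channel synthesis and secure coordination [12]–[14]; see [9] for a survey of correlation generation. Ishai *et al.* [17] extended privacy amplification to correlations, at a constant rate, when the adversary is one of the parties. The comparison between empirical and strong coordination [15], [16] varies the requirement on the output distribution. We hold that requirement fixed and vary only the secrecy metric. To our knowledge, no gap between weak and strong capacities was known in this model.

Several ingredients come from earlier work. Kang and Liu [18] used keyed permutations to hide everything but a type. The fact that two independent high-entropy strings have a fluctuating inner product underlies lower bounds for the gap-Hamming problem [19], [20]; see also [21]. Our converse uses a Gaussian decoupling of Hubbard–Stratonovich type, together with weak Gaussian observations as in stochastic localization [22], [23]. The source in Theorem 3 is built from the relaxed Wyner common information [25].

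### C. Summary of Results

- At every weakly achievable rate, the leakage can be confined to the joint type. If the support graph of the target is a forest, it can be removed altogether (Theorem 1).
- For binary symmetric sources, the weak capacity can be arbitrarily close to one while the strong capacity is arbitrarily close to zero (Theorem 2). The same holds over a wiretap channel (Corollary 2).
- The capacities differ, for some source, for every non-product target with full support (Theorem 3).

Both converses rest on an inequality that holds for any amount of public communication (Proposition 1).

### D. Outline

Sections II and III fix the notation and the model. Section IV gives the positive results and Section V the separations. Section VI treats binary targets and wiretap channels, and Section VII concludes. Technical proofs appear in the appendices.

## II. Notation

Logarithms are natural. Entropy, mutual information and divergence are denoted by $\mathbb H$, $\mathbb I$ and $\mathbb D$, and $\mathbb V(p,q)=\sum|p-q|$. For a distribution $Q$ on $\mathcal U\times\mathcal V$, $\mathbb H(Q)$ is its entropy and $\mathbb I(Q)$ is the mutual information between its coordinates. Sequences are in boldface. The *type* of a sequence is its vector of symbol counts, and $\mathcal T_N$ is the set of sequences of type $N$.

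For vectors and matrices, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean inner product and norm. For a random vector, $\|w\|=(\mathbb E|w|^2)^{1/2}$. If $w$ consists of blocks $w_j$, its conditional total correlation is
$$\mathbb T(w|T)=\sum_j\mathbb H(w_j|T)-\mathbb H(w|T).$$
By data processing, this quantity does not increase when a function is applied to each block.

## III. Preliminaries: Secret Correlations and Secrecy Metrics

A *source* is a distribution $p_{XYZ}$ on finite alphabets. Alice, Bob and Eve observe the components $\mathbf X,\mathbf Y,\mathbf Z$ of $n$ independent samples. A *target* is a distribution $P$ on a finite set $\mathcal U\times\mathcal V$.

**Definition 1.** In an $(m,n)$ *strategy*, Alice and Bob use independent local randomness and exchange any finite number of public messages from arbitrary finite alphabets. The transcript is $F$. Alice then outputs $\mathbf U\in\mathcal U^m$ and Bob outputs $\mathbf V\in\mathcal V^m$.

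Write $S_j=(U_j,V_j)$, $\mathbf S=(S_1,\dots,S_m)$ and $E=(\mathbf Z,F)$. With the numbering of [1], the secrecy metrics are
$$\mathbb S_1=\mathbb I(\mathbf S;E),\qquad \mathbb S_2=\mathbb V(p_{\mathbf SE},p_{\mathbf S}p_E),\qquad \mathbb S_4=\tfrac1n\mathbb I(\mathbf S;E).$$

**Definition 2.** A rate $R$ is *achievable for* $\mathbb S_i$ if there are strategies with
$$m/n\to R,\qquad \mathbb V(p_{\mathbf S},P^m)\to0,\qquad \mathbb S_i\to0.$$
The supremum of these rates is $C^{(i)}$. Strong secrecy is *free for* $P$ if $C^{(2)}=C^{(4)}$ for every source.

By [1, Proposition 1], $\mathbb S_1\to0$ implies $\mathbb S_2\to0$, which implies $\mathbb S_4\to0$. An upper bound on $C^{(2)}$ therefore applies to both strong metrics. If $P$ describes a shared uniform bit, all three capacities equal the secret-key capacity [7]. If $P$ is a product, all three are infinite. Discarding outputs shows that any rate below an achievable rate is achievable.

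We use two standard properties of public discussion [4], [5]. First, for some nonnegative functions $\alpha,\gamma$,
$$p(f,\mathbf u,\mathbf v|\mathbf x,\mathbf y,\mathbf z)=\alpha(\mathbf x,f,\mathbf u)\,\gamma(\mathbf y,f,\mathbf v).\tag{1}$$
Second, if $T_0$ is a function of $\mathbf X$ and also a function of $\mathbf Y$, then
$$\mathbb I(\mathbf X\mathbf U;\mathbf Y\mathbf V|T_0F)\le\mathbb I(\mathbf X;\mathbf Y|T_0).\tag{2}$$

## IV. Secrecy from Resolvability with Random Permutations

Let $\mathbf S$ be a random sequence with type $N$, let $E$ be side information, and let the key $K$ be independent of $(\mathbf S,E)$. A uniformly random permutation of $\mathbf S$ has conditional distribution
$$\bar p(\mathbf s|e)=\frac{p_{N|E}(\nu|e)}{|\mathcal T_\nu|},\qquad \mathbf s\in\mathcal T_\nu.$$
The next lemma approximates $\bar p$ with a short list of permutations $\pi_k$ indexed by the key. It is proved in Appendix B.

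**Lemma 1 (Resolvability with permutations).**

(a) If $\Lambda=p_K(K)\,p(\mathbf S|E)/\bar p(\mathbf S|E)$ tends to zero in probability, there are lists for which the distribution of $(\pi_K\mathbf S,E)$ is within $o(1)$ of $\bar p\,p_E$ in variational distance.

(b) Suppose $(\mathbf S,E)$ consists of $m$ independent copies of a fixed pair $(S_1,Z_1)$. Suppose $K$ consists of i.i.d. symbols with a fixed distribution, and $\mathbb H(K)\ge m(\mathbb I(S_1;Z_1)+\epsilon)$ for a fixed $\epsilon>0$. Then there are lists with
$$\mathbb I(\pi_K\mathbf S;E)=\mathbb I(N;E)+o(1).$$

The *support graph* of $P$ is the bipartite graph with an edge $uv$ whenever $P(u,v)>0$.

**Theorem 1.** Fix a source, a non-product target $P$, and a rate $0<R<C^{(4)}$.

(a) The rate $R$ is achieved by strategies under which $\mathbf S$ and $E$ are conditionally independent given the type of $\mathbf S$, up to vanishing variational distance.

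(b) If the support graph of $P$ is a forest, then $R$ is achievable for $\mathbb S_2$. Hence strong secrecy is free for $P$.

*Proof.* Take weakly secure strategies of rate $(1+\epsilon)R$ for some $\epsilon>0$. For large $n$,
$$\mathbb I(\mathbf U;\mathbf V)=m\mathbb I(P)-o(n)>\mathbb I(\mathbf U;E).$$
A memoryless source with this property has positive strong secret-key capacity [1, Corollary 3]. Repeating one such strategy on $\epsilon n$ additional samples therefore gives a key of $\Omega(n)$ bits. At a cost of $o(1)$ in variational distance, we treat the key as uniform, common, and independent of everything else.

The normalized type converges to $P$ in probability, and $\mathbb H(N)=O(\log n)$. Hence
$$\mathbb E\log\frac{p(\mathbf S|E)}{\bar p(\mathbf S|E)}=\mathbb E\log|\mathcal T_N|-\mathbb H(\mathbf S|EN)\le m\mathbb H(P)-\mathbb H(\mathbf S|E)+o(n)=o(n).\tag{3}$$
The negative part of this log-likelihood ratio has mean at most one. By Markov's inequality, the log-likelihood ratio is $o(n)$ in probability. Lemma 1(a) now proves (a), since permutations preserve $P^m$.

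For (b), the parties first announce the types of $\mathbf U$ and $\mathbf V$, which adds $O(\log n)$ bits to $E$. With probability $1-o(1)$, all output pairs lie in the support of $P$. The marginal types then determine $N$, as one sees by successively removing leaves of the forest.

Let $m'=m+\lceil m^{3/4}\rceil$. Using $o(n)$ key bits, the parties draw $N'$ within $o(1)$ of the type distribution of $P^{m'}$. With probability $1-o(1)$, $N'\ge N$ in every entry. They then append $N'-N$ pairs of each kind in a fixed order. If this procedure fails, they append arbitrary symbols.

With high probability, the padded sequence has type $N'$, which is independent of $E$. It contains $\mathbf S$ as a prefix, so (3) still holds for it. Applying Lemma 1(a) with the remaining key gives a joint distribution within $o(1)$ of $P^{m'}p_E$. ∎

## V. The Price of Strong Secrecy

### A. A Converse Based on Fluctuations

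Strong secrecy forces the outputs to be uncorrelated with any sum that Eve can sample, however sparsely. The following lemma is proved in Appendix B.

**Lemma 2.** Let $\Phi=\sum_{i=1}^n\Phi_i$, with bounded i.i.d. terms. Suppose Eve sees each $\Phi_i$ independently with a fixed probability $\delta>0$, and the set of observed indices is independent of $(\Phi_1,\dots,\Phi_n,\mathbf S)$. If $\mathbb S_2\to0$, then
$$\mathbb E\big|\mathbb E[\Phi-\mathbb E\Phi\,|\,\mathbf S]\big|=o(\sqrt n).\tag{4}$$

We next convert this constraint at scale $\sqrt n$ into a bound at scale $n$. Fix $c\ge1$ and $0<\beta\le2^{-9}$. For each $n$ in an infinite set, let $T,A,B$ be finite random variables. They represent common knowledge, Alice's variables and Bob's variables.

Let the vectors $\mathsf x,\mathsf u$ be functions of $(T,A)$, and let $\mathsf y,\mathsf v$ be functions of $(T,B)$. Put
$$\Phi=\langle\mathsf x,\mathsf y\rangle,\qquad \Psi=\langle\mathsf u,\mathsf v\rangle.$$
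Assume the following.

- **(A1)** $p(a,b|t)=\alpha(t,a)\gamma(t,b)e^{\beta\langle\mathsf x,\mathsf y\rangle}$ for some $\alpha,\gamma$, and $\mathbb I(A;B|T)\le c\beta^2n$.
- **(A2)** Each of the four vectors has at most $cn$ blocks, each of dimension and norm at most $c$. Also, $\operatorname{Var}\Phi\le cn$.
- **(A3)** $\mathbb T(\mathsf u|T)+\mathbb T(\mathsf v|T)=o(n)$.
- **(A4)** For some constants $\mu_n$, $(\Psi-\mu_n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$ with $\sigma^2\le c$. Also, $\mathbb E|\mathbb E[\Phi-\mathbb E\Phi|\Psi]|=o(\sqrt n)$.

**Proposition 1.** Under (A1)–(A4), there are a random variable $G$ that includes $T$ and an event $\mathcal E$ determined by $G$ with the following properties. The variables $A$ and $B$ are independent given $G$,
$$\mathbb P[\mathcal E]\to1,\qquad\mathbb I(AB;G|T)\le C\beta^{8/9}n,$$
and
$$\frac1{\beta n}\mathbb E\big\langle\mathsf u-\mathbb E[\mathsf u|T],\ \mathsf v-\mathbb E[\mathsf v|T]\big\rangle\le C\beta^{1/9}+\sqrt{D_\Psi D_\Phi}+o(1).\tag{5}$$
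Here $C$ depends only on $c$, and $D_\Psi,D_\Phi\in[0,c]$ are given by
$$D_\Psi=\Big(\sigma^2-\tfrac1n\mathbb E\big[1_{\mathcal E}\langle\operatorname{Cov}(\mathsf u|G),\operatorname{Cov}(\mathsf v|G)\rangle\big]\Big)^+,$$
$$D_\Phi=\tfrac1n\Big(\operatorname{Var}\Phi-\mathbb E\langle\operatorname{Cov}(\mathsf x|G),\operatorname{Cov}(\mathsf y|G)\rangle\Big).$$

*Proof.* See Appendix C. ∎

The left side of (5) measures the correlation passed from the source to the outputs. This transfer creates a covariance between $\Psi$ and $\Phi$, which secrecy requires the parties to cancel. The quantities $D_\Psi$ and $D_\Phi$ are the variances available for that cancellation. Theorem 2 will follow from the smallness of $D_\Psi$, and Theorem 3 from that of $D_\Phi$.

### B. Binary Symmetric Sources

For $0<\rho<1$, let $P_\rho(u,v)=(1+\rho uv)/4$ on $\{\pm1\}^2$. Consider the source with $(X,Y)\sim P_\rho$ in which $Z$ is the product $XY$, erased independently with probability $1-\delta$. The target is $P_\rho$ itself.

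**Theorem 2.** There is an absolute constant $C$ such that, for all $\rho,\delta\in(0,1)$,
$$C^{(4)}\ge1-\frac{2\delta}{\rho^2}\qquad\text{and}\qquad C^{(2)}\le C\rho^{1/9}.$$
Moreover, every positive rate below $1-2\delta/\rho^2$ is achieved with
$$\mathbb I(\mathbf S;E)\to\tfrac12\log\frac1{1-\delta}.$$

*Proof.* We begin with achievability. The parties keep the first $m$ samples. Alice draws a uniform key $K$ and encodes it for the binary symmetric channel of capacity $\mathbb I(P_\rho)$. She announces the symbolwise product of the codeword with her remaining $n-m$ samples. At any code rate below capacity, Bob recovers $K$ with exponentially small error probability. Eve learns nothing about $K$, because $X$ is independent of $Z$.

Both parties apply $\pi_K$ to the samples they kept. We have $\mathbb I(P_\rho)\ge\rho^2/2$ and $\mathbb I(X,Y;Z)\le\delta\log2$. Thus Lemma 1(b) applies at the stated rates, and the leakage is $\mathbb I(N;Z_1,\dots,Z_m)+o(1)$. By Fano's inequality, Bob's decoding errors change it by $o(1)$.

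Let $L$ be the number of disagreements among the kept samples. Given $N$, their positions form a uniform set of size $L$. Therefore
$$\mathbb I(N;Z_1,\dots,Z_m)=\mathbb I(L;Z_1,\dots,Z_m)=h_m-\mathbb Eh_M,$$
where $h_k$ is the entropy of $\operatorname{Bin}(k,\frac{1-\rho}2)$ and $M\sim\operatorname{Bin}(m,1-\delta)$. The expansion $h_k=\frac12\log k+\text{constant}+o(1)$ gives the claimed limit.

For the converse, let $R>0$ be achievable for $\mathbb S_2$. Then $\mathbb I(\mathbf S;F)=o(n)$, and (2) gives
$$m\mathbb I(P_\rho)-o(n)\le\mathbb I(\mathbf U;\mathbf V|F)\le n\mathbb I(P_\rho).$$
Hence $R\le1$. It suffices to treat $\rho=\tanh\beta$ with $\beta\le2^{-9}$.

Apply Proposition 1 with
$$T=F,\quad A=(\mathbf X,\mathbf U),\quad B=(\mathbf Y,\mathbf V),\quad(\mathsf x,\mathsf y,\mathsf u,\mathsf v)=(\mathbf X,\mathbf Y,\mathbf U,\mathbf V).$$
Since $P_\rho(x,y)\propto e^{\beta xy}$ and $\mathbb I(P_\rho)\le\rho^2$, equations (1) and (2) give (A1). Assumption (A2) holds with $c=2$. Both $\mathbb H(\mathbf U|F)$ and $\mathbb H(\mathbf V|F)$ equal $m\log2-o(n)$, which gives (A3). The central limit theorem and Lemma 2 give (A4), with $\sigma^2=R(1-\rho^2)$.

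By Pinsker's inequality, $\|\mathbb E[\mathbf U|F]\|^2=o(n)$. The left side of (5) therefore tends to $\rho R/\beta\ge R/2$.

Given $G$, the sequences $\mathbf U$ and $\mathbf V$ are independent. The sum of their conditional divergences from the uniform distribution has mean at most
$$2\,\mathbb I(AB;G|T)+o(n)=O(\beta^{8/9}n).$$
Lemma 6 in Appendix A and Jensen's inequality yield
$$\mathbb E\big[1_{\mathcal E}\langle\operatorname{Cov}(\mathbf U|G),\operatorname{Cov}(\mathbf V|G)\rangle\big]\ge m\mathbb P[\mathcal E]-O(\beta^{2/9}n).$$
Since $\sigma^2\le R$, we obtain $D_\Psi\le O(\beta^{2/9})+o(1)$. Inequality (5) now gives $R=O(\beta^{1/9})$. ∎

Taking $\delta=\rho^3$ and $\rho\to0$ gives the separation announced in the abstract. The loss occurs in passing from an arbitrarily small constant leakage to a vanishing one. The upper bound is also independent of $\delta$, whereas $C^{(2)}=1$ at $\delta=0$. For small $\rho$, the strong capacity is therefore a discontinuous function of the source.

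**Remark 1.** The strong capacity cannot be zero when the weak capacity is positive. The proof of Theorem 1 then supplies a positive key rate, from which the parties can sample $P$. An unbounded ratio is thus the largest possible form of separation.

### C. Targets with Full Support

The target in Theorem 2 is symmetric and weakly correlated. Neither property is needed for a gap.

**Theorem 3.** Let $P$ have full support and not be a product. There is a source for which $C^{(2)}<C^{(4)}$.

*Proof.* Merge proportional rows of $P$, and then proportional columns. This changes no capacity, since the parties can merge symbols or split them using local randomness. We may therefore assume that no two rows or columns are proportional.

We first decompose $P$ into weakly correlated components. For $0<\beta<1$, put $\lambda=1/\beta-1$. The next two lemmas are proved in Appendix D.

**Lemma 3 (Decomposition of the target).** There is a constant $c$, depending only on $P$, such that for every sufficiently small $\beta$ some function $\varphi:\mathcal U\times\mathcal V\to[-c,0]$ has the following properties.

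(a) The function $\Gamma(Q)=\lambda\mathbb I(Q)-\mathbb H(Q)-\mathbb E_Q\varphi$ is nonnegative. Its zero set $\mathcal Q$ is compact, and $P$ is a finite mixture $\sum_wp_W(w)Q_w$ of members of $\mathcal Q$.

(b) Every $Q\in\mathcal Q$, with marginals $a,b$, has full support and satisfies
$$Q=(ab)^{1-\beta}e^{\beta\varphi},\qquad\Big|\frac Q{ab}-1\Big|\le c\beta,\qquad\mathbb E_Q\varphi-\mathbb E_{ab}\varphi\ge\frac\beta c.$$

(c) A member of $\mathcal Q$ is determined by its marginal on $\mathcal U$. For each fixed $u$, it is also determined by $Q(\cdot|u)$. Its conditional distributions $Q(\cdot|u)$, $u\in\mathcal U$, are distinct. The same statements hold with $\mathcal U$ and $\mathcal V$ exchanged.

Draw $W\sim p_W$ and then $(\tilde X,\tilde Y)\sim Q_W$. Define
$$\kappa=\mathbb I(\tilde X\tilde Y;W),\qquad H_0=\mathbb H(\tilde X\tilde Y|W),\qquad I_0=\mathbb I(\tilde X;\tilde Y|W)\le c^2\beta^2.$$
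For small $\beta$, we have $I_0<\mathbb I(P)$ and hence $\kappa>0$. Let $K$ be an independent finite random variable with entropy $\kappa$. The source is as follows:

- Alice observes $(W,K,\tilde X)$.
- Bob observes $(W,K,\tilde Y)$.
- Eve observes $W$ and, independently with probability $\delta$, the pair $(\tilde X,\tilde Y)$.

For achievability, the parties permute their first $m$ pairs using the key $\mathbf K$. Each pair leaks $\kappa+\delta H_0$ before the permutation. Lemma 1(b) reduces the total leakage to $O(\log n)$ and gives
$$C^{(4)}\ge\frac{\kappa}{\kappa+\delta H_0}.\tag{6}$$

We claim that $\sup_{0<\delta<1}C^{(2)}<1$ when $\beta$ is fixed and small enough. Together with (6), this proves the theorem for small $\delta$.

Let $a_w,b_w$ be the marginals of $Q_w$, and let $e_u$ be the standard basis vectors of $\mathbb R^{\mathcal U}$. Define the blocks
$$\mathsf u_j=e_{U_j},\qquad\mathsf v_j=\varphi(\cdot,V_j),$$
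$$\mathsf x_i=e_{\tilde X_i}-a_{W_i},\qquad\mathsf y_i=\varphi(\cdot,\tilde Y_i)-\sum_vb_{W_i}(v)\varphi(\cdot,v).$$
Then $\Psi=\sum_j\varphi(U_j,V_j)$. Also, $\Phi$ is a sum of bounded i.i.d. terms, each of which Eve sees with probability $\delta$.

Suppose the claim fails. Choose values $\delta_k>0$ with strongly achievable rates tending to one, and take a sufficiently long strategy for each. By Lemma 2, we obtain a sequence of strategies satisfying (4) and
$$m/n\to1,\qquad\mathbb V(p_{\mathbf S},P^m)\to0,\qquad\mathbb I(\mathbf S;\mathbf WF)=o(n).\tag{7}$$
These conditions no longer involve $\delta$.

**Lemma 4 (Strategies of rate one).** Under (7), there is a set $\mathcal J$ of $o(n)$ output indices such that $T=(\mathbf W,\mathbf K,F,\mathbf S_{\mathcal J})$ satisfies the following.

(a) $\mathbb T(\mathbf S|T)=o(n)$, and the expected distance from $p_{S_j|T}$ to $\mathcal Q$, averaged over $j$, tends to zero.

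(b) $\mathbb H(\tilde{\mathbf X}|T)=n\mathbb H(\tilde X|W)-o(n)$ and $\mathbb H(\tilde{\mathbf Y}|T)=n\mathbb H(\tilde Y|W)-o(n)$.

Apply Proposition 1 with this $T$, $A=(\tilde{\mathbf X},\mathbf U)$ and $B=(\tilde{\mathbf Y},\mathbf V)$. Equations (1) and (2) remain valid if $\mathbf S_{\mathcal J}$ is regarded as a final exchange of messages. Given $W_i$, the difference $\langle\mathsf x_i,\mathsf y_i\rangle-\varphi(\tilde X_i,\tilde Y_i)$ is a function of $\tilde X_i$ plus a function of $\tilde Y_i$. Hence Lemma 3(b) gives (A1).

Assumption (A2) follows from boundedness, (A3) from Lemma 4(a), and (A4) from (4) and (7). All constants depend only on $P$. By Lemmas 3(b) and 4(a), the left side of (5) is at least $1/c-o(1)$.

It remains to bound $D_\Phi$. Let $\tau^2$ be the second moment of $\langle\mathsf x_1,\mathsf y_1\rangle$ when $Q_W$ is replaced by $a_Wb_W$. Lemma 3(b) gives
$$\operatorname{Var}\Phi\le n(1+c\beta)\tau^2.$$
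Given $G$, compare $\tilde{\mathbf X}$ with $\prod_ia_{W_i}$ and $\tilde{\mathbf Y}$ with $\prod_ib_{W_i}$. By Lemma 4(b), the two divergences have mean at most $\mathbb I(AB;G|T)+o(n)=O(\beta^{8/9}n)$. Lemma 6 gives
$$\mathbb E\langle\operatorname{Cov}(\mathsf x|G),\operatorname{Cov}(\mathsf y|G)\rangle\ge n\tau^2-O(\beta^{2/9}n).$$
Thus $D_\Phi=O(\beta^{2/9})$, and (5) implies $1/c\le O(\beta^{1/9})$. This is false for small $\beta$. ∎

## VI. Applications

### A. Binary Targets

**Corollary 1.** Strong secrecy is free for a target $P$ on $\{0,1\}^2$ if and only if $P$ is a product or has a zero entry.

*Proof.* Both capacities are infinite for a product. If $P$ has a zero entry, its support graph is a forest and Theorem 1 applies. Theorem 3 covers all other targets. ∎

### B. Wiretap Channels

Let Bob receive $Y_i=X_iN_i$, where $X_i\in\{\pm1\}$ is Alice's input and the signs $N_i$ are i.i.d. with mean $\rho$. Eve receives $N_i$, erased with probability $1-\delta$. For messages, the secrecy capacity is $\mathbb I(P_\rho)$ under every metric above.

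Replace the $n$ source samples in Definition 1 by $n$ uses of this channel. Public messages may be interleaved with channel uses, and Alice may choose her inputs adaptively.

**Corollary 2.** Theorem 2 holds for this channel and the target $P_\rho$. Its achievability part requires no public discussion, and holds even if $\mathbf U$ is a uniform sequence supplied to Alice.

*Proof.* Alice sends $\pi_K^{-1}\mathbf U$ in the first $m$ uses and a codeword for $K$ in the others. Bob applies $\pi_K$ to his first $m$ outputs. The analysis is unchanged.

For the converse, the joint distribution still has the form
$$\alpha(\mathbf x,f,\mathbf u)\gamma(\mathbf y,f,\mathbf v)e^{\beta\langle\mathbf x,\mathbf y\rangle}.$$
A public message does not increase the mutual information between the parties' views given the transcript. A channel use increases it by at most $\mathbb I(P_\rho)$. Hence $\mathbb I(A;B|F)\le n\mathbb I(P_\rho)$. Finally, $\Phi=\sum_iN_i$ satisfies the hypotheses of Lemma 2. The converse used no other property of the source. ∎

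## VII. Conclusion

Weak and strong secrecy can have different capacities in finite memoryless models, and their ratio is unbounded. Resolvability removes all leakage beyond the joint type. For keys, and more generally for forests, the parties can learn that type cheaply and replace it. For every non-product target with full support, there is a source on which hiding the type costs a positive fraction of the rate.

We have not determined the strong capacity in Theorem 2, and the exponent $1/9$ is not optimized. We also leave open the classification of targets whose support graphs have both missing edges and cycles.

## Appendix A: Supporting Lemmas

We use three known results.

- **Marton's inequality [26].** If $\mu$ is a product distribution on sequences of length $k$, any distribution $p$ can be coupled with $\mu$ at expected Hamming distance at most $\sqrt{k\mathbb D(p\|\mu)/2}$.
- **The I-MMSE identity [24].** Let $w$ be a bounded random vector and $w_t=\sqrt t\,w+\zeta$, with $\zeta$ standard Gaussian and independent of $(w,O)$. Then
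$$\tfrac{d}{dt}\mathbb I(w;w_t|O)=\tfrac12\|w-\mathbb E[w|w_t,O]\|^2.$$
- **Mehler's formula.** Let $\xi,\eta$ be jointly Gaussian standard vectors with cross-covariance $r\,\mathrm{Id}$, $0\le r<1$. Let $f,g$ be smooth bounded vector functions with bounded derivatives. Expansion in Hermite polynomials gives
$$\mathbb E\langle f(\xi),g(\eta)\rangle=\sum_{k\ge0}c_kr^k,\qquad\mathbb E\langle\nabla f(\xi),\nabla g(\eta)\rangle=\sum_{k\ge1}kc_kr^{k-1},$$
where $c_0=\langle\mathbb Ef(\xi),\mathbb Eg(\eta)\rangle$ and $\sum_k|c_k|\le\|f(\xi)\|\,\|g(\eta)\|$.

**Lemma 5.** Let $w$ be finite-valued, with blocks of norm at most $c$. For any random variable $O$,
$$\|\mathbb E[w|T,O]-\mathbb E[w|T]\|^2\le2c^2\big(\mathbb I(w;O|T)+\mathbb T(w|T)\big).$$

*Proof.* Pinsker's inequality bounds the left side by $2c^2\sum_j\mathbb I(w_j;O|T)$. Now use $\sum_j\mathbb H(w_j|TO)\ge\mathbb H(w|TO)$. ∎

**Lemma 6.** Let $\mathbf A,\mathbf B$ be independent finite-valued sequences of length $k$. Let $\mu,\mu'$ be product distributions, and put $d=\mathbb D(p_{\mathbf A}\|\mu)+\mathbb D(p_{\mathbf B}\|\mu')$. If $f=(f_j(A_j))_j$ and $g=(g_j(B_j))_j$ have blocks of norm at most $c$, then
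$$\langle\operatorname{Cov}f,\operatorname{Cov}g\rangle\ge\langle\operatorname{Cov}_\mu f,\operatorname{Cov}_{\mu'}g\rangle-8c^4k^{3/4}d^{1/4}.$$

*Proof.* Take Marton couplings for the two sequences, independently of each other. Let $f^*,g^*$ be the vectors computed from the coupled product sequences. The matrix $\operatorname{Cov}f^*$ is block diagonal, with operator norm at most $c^2$. Applying Cauchy–Schwarz row by row gives $|\operatorname{Cov}(w,f^*)|\le c\|w\|$ for every random vector $w$.

Consequently, $\operatorname{Cov}f^*$ and $\operatorname{Cov}(f,f^*)$ have norm at most $c^2\sqrt k$. Their difference has norm at most
$$c\|f-f^*\|\le2c^2(kd)^{1/4}.$$
The same bounds hold for $g$.

Put $\Theta=\langle f-\mathbb Ef,g-\mathbb Eg\rangle$, and define $\Theta^*$ similarly. By independence,
$$\mathbb E\Theta^2=\langle\operatorname{Cov}f,\operatorname{Cov}g\rangle,$$
$$\mathbb E\Theta\Theta^*=\langle\operatorname{Cov}(f,f^*),\operatorname{Cov}(g,g^*)\rangle\ge\mathbb E\Theta^{*2}-4c^4k^{3/4}d^{1/4}.$$
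The result follows from $\Theta^2\ge2\Theta\Theta^*-\Theta^{*2}$. ∎

## Appendix B: Proofs of Lemmas 1 and 2

### A. Proof of Lemma 1

Draw the permutations independently and uniformly. For a fixed list, the conditional output distribution is
$$q(\mathbf s|e)=\sum_kp_K(k)p(\pi_k^{-1}\mathbf s|e).$$
Condition on $K,\mathbf S,E,\pi_K$, and evaluate this sum at $(\pi_K\mathbf S,E)$. The term $k=K$ equals $p_K(K)p(\mathbf S|E)$. The other terms have total expectation at most $\bar p(\mathbf S|E)$. By Jensen's inequality, for each concave increasing $f$ some list satisfies
$$\mathbb Ef\left(\frac{q(\pi_K\mathbf S|E)}{\bar p(\pi_K\mathbf S|E)}\right)\le\mathbb Ef(1+\Lambda).\tag{8}$$

For (a), take $f(t)=1-t^{-1/2}$. The left side of (8) is the squared Hellinger distance $1-\sum p_E\sqrt{q\bar p}$. The right side tends to zero by bounded convergence, so the variational distance also tends to zero.

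For (b), take $f=\log$. Permutations preserve the distribution of $\mathbf S$, so the left side equals $\mathbb I(\pi_K\mathbf S;E)-\mathbb I(N;E)$. Writing $\imath$ for information density, we have
$$\log\Lambda=\log p_K(K)+\imath(\mathbf S;E)-\imath(N;E).$$
For $0<\theta\le1/2$, we have $\mathbb Ee^{-2\theta\imath(N;E)}\le1$. Hence
$$\mathbb E\log(1+\Lambda)\le\frac{\mathbb E\Lambda^\theta}{\theta}\le\frac1\theta\Big(\mathbb E\,p_K(K)^{2\theta}\;\mathbb Ee^{2\theta\imath(\mathbf S;E)}\Big)^{1/2}.$$
Both expectations factor over symbols. The entropy margin makes their product exponentially small for a sufficiently small fixed $\theta$. ∎

### B. Proof of Lemma 2

Let $\mathcal O$ be the set of observed indices, and define the following function of $E$:
$$L=\frac1{\delta\sqrt n}\sum_{i\in\mathcal O}(\Phi_i-\mathbb E\Phi_i).$$
It has mean zero and second moment $\operatorname{Var}(\Phi_1)/\delta$. For any $f$ with $|f|\le1$, averaging over $\mathcal O$ and applying Cauchy–Schwarz gives
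$$\frac{|\mathbb E[f(\mathbf S)(\Phi-\mathbb E\Phi)]|}{\sqrt n}=|\mathbb E[f(\mathbf S)L]|\le\sum|L|\,|p_{\mathbf SE}-p_{\mathbf S}p_E|\le\sqrt{2\,\mathbb S_2\,\mathbb EL^2}.$$
Take $f$ to be the sign of $\mathbb E[\Phi-\mathbb E\Phi|\mathbf S]$. ∎

## Appendix C: Proof of Proposition 1

Set $s=\beta^{8/9}$ and $r=\beta/s\le1/2$. Throughout, $n$ is large, and constants implicit in $O(\cdot)$ depend only on $c$. Write
$$\bar{\mathsf u}=\mathsf u-\mathbb E[\mathsf u|T],\qquad\bar{\mathsf v}=\mathsf v-\mathbb E[\mathsf v|T].$$

### A. Decoupling the Parties

Let $(\xi,\eta)$ be jointly Gaussian standard vectors with cross-covariance $r\,\mathrm{Id}$, and let $\zeta_1,\zeta_2$ be standard Gaussian vectors. Take $(\xi,\eta)$, $\zeta_1$, $\zeta_2$ and $(T,A,B)$ to be mutually independent. For numbers $t_1,t_2\in[s,2s]$ chosen below, define
$$h_A=s\mathsf x+\beta\mathsf y+\sqrt s\,\xi,\qquad h_B=\beta\mathsf x+s\mathsf y+\sqrt s\,\eta,$$
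$$\mathsf u'=\sqrt{t_1}\,\mathsf u+\zeta_1,\qquad\mathsf v'=\sqrt{t_2}\,\mathsf v+\zeta_2,\qquad G=(T,h_A,h_B,\mathsf u',\mathsf v').$$
Comparing these observations with pure noise gives
$$\mathbb I(AB;G|T)\le\tfrac12\mathbb E\big[s|\mathsf x|^2+s|\mathsf y|^2+2\beta\Phi+t_1|\mathsf u|^2+t_2|\mathsf v|^2\big]=O(sn).\tag{9}$$

As a function of $(\mathsf x,\mathsf y)$, the likelihood of $(h_A,h_B)$ is proportional to
$$\exp\big(\langle h_A,\mathsf x\rangle+\langle h_B,\mathsf y\rangle-\tfrac s2|\mathsf x|^2-\tfrac s2|\mathsf y|^2-\beta\langle\mathsf x,\mathsf y\rangle\big).$$
Its last term cancels the interaction in (A1). Thus $A$ and $B$ are independent given $G$, and
$$p(a|G)\propto\alpha(T,a)\exp\big(\langle h_A,\mathsf x\rangle-\tfrac s2|\mathsf x|^2+\sqrt{t_1}\langle\mathsf u',\mathsf u\rangle-\tfrac{t_1}2|\mathsf u|^2\big).\tag{10}$$

Put $\mathsf x'=s\mathsf x+\sqrt s\,\xi$, so that $h_A=\mathsf x'+\beta\mathsf y$. By Bayes' rule, (10) is also the distribution of $A$ given $(T,\mathsf x',\mathsf u',B)$. Define
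$$\hat{\mathsf u}=\mathbb E[\bar{\mathsf u}|G]=\mathbb E[\bar{\mathsf u}|T,\mathsf x',\mathsf u',B],\qquad\check{\mathsf u}=\mathbb E[\bar{\mathsf u}|T,\mathsf x',\mathsf u'].$$
Define $\hat{\mathsf v},\check{\mathsf v}$ symmetrically. Lemma 5, (A3) and (9) give
$$\|\check{\mathsf u}\|^2\le\|\hat{\mathsf u}\|^2=O(sn),\qquad\|\check{\mathsf v}\|^2\le\|\hat{\mathsf v}\|^2=O(sn).\tag{11}$$

Subtracting the I-MMSE identities with and without conditioning on $B$ yields
$$\frac d{dt_1}\mathbb I(B;\mathsf u'|T,\mathsf x')=\tfrac12\|\hat{\mathsf u}-\check{\mathsf u}\|^2.$$
This mutual information lies between zero and $\mathbb I(A;B|T)$, and does not depend on $t_2$. We can therefore choose $t_1$, and symmetrically $t_2$, so that
$$\|\hat{\mathsf u}-\check{\mathsf u}\|^2\le2c\beta^2n/s,\qquad\|\hat{\mathsf v}-\check{\mathsf v}\|^2\le2c\beta^2n/s.\tag{12}$$

### B. Linear Response

Let
$$J=\big\langle\operatorname{Cov}(\mathsf u,\mathsf x|G),\ \operatorname{Cov}(\mathsf v,\mathsf y|G)\big\rangle.$$
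We show that
$$\mathbb E\langle\bar{\mathsf u},\bar{\mathsf v}\rangle=\beta\,\mathbb EJ+O\big((\beta\sqrt s+\beta^2/s)n\big).\tag{13}$$

By conditional independence, the left side equals $\mathbb E\langle\hat{\mathsf u},\hat{\mathsf v}\rangle$. Condition on $\Omega=(T,A,B,\zeta_1,\zeta_2)$. By (10), $\hat{\mathsf u}$ is then a function of $\xi$ with Jacobian $\sqrt s\operatorname{Cov}(\mathsf u,\mathsf x|G)$. Likewise, $\hat{\mathsf v}$ is a function of $\eta$ with Jacobian $\sqrt s\operatorname{Cov}(\mathsf v,\mathsf y|G)$. Mehler's formula gives
$$\mathbb E[\langle\hat{\mathsf u},\hat{\mathsf v}\rangle|\Omega]=\sum_{k\ge0}c_kr^k,\qquad\beta\,\mathbb E[J|\Omega]=\sum_{k\ge1}kc_kr^k.\tag{14}$$
The terms with $k=1$ agree. For $k\ge2$, we have $(k-1)r^k\le r^2$. Hence
$$\big|\mathbb E\langle\bar{\mathsf u},\bar{\mathsf v}\rangle-\beta\mathbb EJ-\mathbb Ec_0\big|\le r^2\|\hat{\mathsf u}\|\,\|\hat{\mathsf v}\|=O(\beta^2n/s).$$

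It remains to bound $\mathbb Ec_0$. Let a subscript $0$ on a vector denote its conditional expectation given $\Omega$. Then
$$c_0=\langle\hat{\mathsf u}_0-\check{\mathsf u}_0,\hat{\mathsf v}_0-\check{\mathsf v}_0\rangle+\langle\hat{\mathsf u}_0,\check{\mathsf v}_0\rangle+\langle\check{\mathsf u}_0,\hat{\mathsf v}_0\rangle-\langle\check{\mathsf u}_0,\check{\mathsf v}_0\rangle.$$
By (12), the first term has mean $O(\beta^2n/s)$.

The vector $\check{\mathsf v}_0$ is a function of $(T,B,\zeta_2)$. The second expression for $\hat{\mathsf u}$, Lemma 5 and (11) therefore give
$$|\mathbb E\langle\hat{\mathsf u}_0,\check{\mathsf v}_0\rangle|=|\mathbb E\langle\bar{\mathsf u},\check{\mathsf v}_0\rangle|\le\|\mathbb E[\bar{\mathsf u}|T,B]\|\,\|\check{\mathsf v}_0\|=O(\beta\sqrt s\,n).$$
The third term is symmetric.

For the fourth term, use fresh randomness to draw $\mathsf u^\dagger$ from the distribution of $\mathsf u$ given $(T,\mathsf x',\mathsf u')$. The pair $(T,\mathsf u^\dagger)$ has the same distribution as $(T,\mathsf u)$. By data processing, $\mathbb I(\mathsf u^\dagger;B|T)\le\mathbb I(A;B|T)$. Moreover,
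$$\mathbb E\langle\check{\mathsf u}_0,\check{\mathsf v}_0\rangle=\mathbb E\langle\mathsf u^\dagger-\mathbb E[\mathsf u^\dagger|T],\check{\mathsf v}_0\rangle.$$
The same application of Lemma 5 bounds this by $O(\beta\sqrt s\,n)$. This proves (13).

We also record a pointwise bound. By (A2), $\sum_k|c_k|=O(n)$ for every value of $\Omega$. Since $kr^{k-1}\le1$, equation (14) gives
$$|\mathbb E[J|\Omega]|=O(n/s).\tag{15}$$

### C. Removing Rare Outputs

Convergence in distribution does not control $\operatorname{Var}\Psi$. The event $\mathcal E$ supplies the missing control. Put
$$\psi=\frac{\Psi-\mu_n}{\sqrt n},\qquad\phi=\frac{\Phi-\mathbb E\Phi}{\sqrt n},\qquad\psi'=\frac{\langle\mathsf u',\mathsf v'\rangle/\sqrt{t_1t_2}-\mu_n}{\sqrt n}.$$
We have
$$\sqrt n(\psi'-\psi)=\frac{\langle\mathsf u,\zeta_2\rangle}{\sqrt{t_2}}+\frac{\langle\zeta_1,\mathsf v\rangle}{\sqrt{t_1}}+\frac{\langle\zeta_1,\zeta_2\rangle}{\sqrt{t_1t_2}}.$$
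For fixed $\beta$, the fourth moment of $\psi'-\psi$ is thus bounded uniformly in $n$.

Let $\mathcal E_L=\{|\psi'|\le L\}$ and $\psi_L=\psi1_{\{|\psi|\le L\}}$. By (A4), $\limsup_n\mathbb P[\mathcal E_L^c]\to0$ as $L\to\infty$. For fixed $L$, the variables $1_{\mathcal E_L}\psi$ have uniformly bounded fourth moments. For $L'>L$,
$$\|1_{\mathcal E_L}\psi-\psi_L\|\le\|1_{\mathcal E_L}\psi1_{\{|\psi|>L'\}}\|+\|\psi_{L'}-\psi_L\|+\big(\mathbb P[\mathcal E_L^c]\,\mathbb E\psi_L^4\big)^{1/4}.$$
Take the upper limit in $n$, then let $L'\to\infty$, and finally let $L\to\infty$. The first term vanishes by the fourth-moment bound. The other two vanish by the Gaussian limit in (A4).

For fixed $L$, (A4) also gives $\limsup_n\mathbb E\psi_L^2\le\sigma^2$ and $\mathbb E[\psi_L\phi]\to0$. Since $\|\phi\|^2\le c$, letting $L$ grow sufficiently slowly with $n$ gives events $\mathcal E$ with
$$\mathbb P[\mathcal E]\to1,\qquad\mathbb E[1_{\mathcal E}\psi^2]\le\sigma^2+o(1),\qquad\mathbb E[1_{\mathcal E}\psi\phi]\to0.\tag{16}$$
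These events depend only on $(\mathsf u',\mathsf v')$. They are therefore determined by $G$ and also by $\Omega$. By (15),
$$\mathbb EJ=\mathbb E[1_{\mathcal E}J]+o(n).\tag{17}$$

### D. Accounting for the Variance

Define
$$\psi^\circ=\tfrac1{\sqrt n}\langle\mathsf u-\mathbb E[\mathsf u|G],\mathsf v-\mathbb E[\mathsf v|G]\rangle,$$
and define $\phi^\circ$ in the same way from $\mathsf x,\mathsf y$. Given $G$, both variables are orthogonal to every sum of a function of $A$ and a function of $B$. Both $\psi-\psi^\circ$ and $\phi-\phi^\circ$ are such sums. Conditional independence also gives
$$\mathbb E[\psi^\circ\phi^\circ|G]=J/n,\qquad\mathbb E[(\psi^\circ)^2|G]=\tfrac1n\langle\operatorname{Cov}(\mathsf u|G),\operatorname{Cov}(\mathsf v|G)\rangle,$$
and the analogous formula for $(\phi^\circ)^2$.

By orthogonality and (16),
$$\|1_{\mathcal E}(\psi-\psi^\circ)\|^2\le D_\Psi+o(1),\qquad\|\phi-\phi^\circ\|^2=D_\Phi.$$
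Consequently,
$$\tfrac1n\mathbb E[1_{\mathcal E}J]=\mathbb E[1_{\mathcal E}\psi\phi]-\mathbb E[1_{\mathcal E}(\psi-\psi^\circ)(\phi-\phi^\circ)]\le\sqrt{D_\Psi D_\Phi}+o(1).$$
Combine this with (13) and (17), and use $\sqrt s+\beta/s\le2\beta^{1/9}$, to obtain (5). ∎

## Appendix D: Lemmas Used in the Proof of Theorem 3

### A. Proof of Lemma 3

The concave envelope of $Q\mapsto\mathbb H(Q)-\lambda\mathbb I(Q)$ is attained at $P$ by a finite mixture. Since $P$ is interior to the simplex, the envelope has a supporting affine function there. Writing this function as $Q\mapsto-\mathbb E_Q\varphi$ proves (a).

Evaluating $\Gamma$ at point masses gives $\varphi\le0$. Also, $-\mathbb E_P\varphi\le\mathbb H(P)$. Hence $|\varphi|\le c_0:=\mathbb H(P)/\min P$, uniformly in $\beta$.

Let $Q\in\mathcal Q$ have marginals $a,b$. Note that
$$\Gamma(Q)=\lambda\mathbb H(a)+\lambda\mathbb H(b)-(1+\lambda)\mathbb H(Q)-\mathbb E_Q\varphi.$$
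If $Q$ has a zero entry, it has one whose row or column has positive mass. Mixing in mass $t$ at that entry decreases $\Gamma$ by at least $t\log(1/t)-O(t)$, which is impossible for small $t$. Thus $Q$ has full support.

Stationarity shows that $(1+\lambda)\log Q-\lambda\log(ab)-\varphi$ is constant. Its mean under $Q$ is $\Gamma(Q)=0$. Therefore $Q=(ab)^{1-\beta}e^{\beta\varphi}$. Summing over $v$ gives
$$a(u)^\beta=\sum_vb(v)^{1-\beta}e^{\beta\varphi(u,v)}.\tag{18}$$
It follows that $a\ge e^{-c_0}$, and similarly $b\ge e^{-c_0}$. Uniformly over $\mathcal Q$, we obtain
$$\frac Q{ab}=1+\beta(\varphi-\log a-\log b)+O(\beta^2).\tag{19}$$

Call a function of the form $f(u)+g(v)$ *additive*. Let $\varphi^\circ$ be the component of $\varphi$ orthogonal to the additive functions in $L^2(ab)$. Since $Q$ and $ab$ have the same marginals, (19) gives
$$\mathbb E_Q\varphi-\mathbb E_{ab}\varphi=\mathbb E_Q\varphi^\circ=\beta\,\mathbb E_{ab}(\varphi^\circ)^2+O(\beta^2).$$
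To finish (b), it suffices to show that $\varphi$ stays bounded away from the additive functions as $\beta\to0$. Otherwise, $\varphi\to f+g$ along a subsequence. Expanding (18) gives
$$\log a(u)=\sum_vb(v)\varphi(u,v)+\mathbb H(b)+O(\beta).$$
Hence $a\to e^f/\sum e^f$, and similarly $b\to e^g/\sum e^g$, uniformly over $\mathcal Q$. By (19), all members of $\mathcal Q$ then converge to one product distribution. Their mixture $P$ would be a product, a contradiction.

For (c), equation (18) and its symmetric version show that either marginal determines the other, and hence determines $Q$. The conditional distribution $Q(\cdot|u)\propto b^{1-\beta}e^{\beta\varphi(u,\cdot)}$ determines $b$. Finally, suppose $Q(\cdot|u)=Q(\cdot|u')$ with $u\ne u'$. Then $\varphi(u',\cdot)=\varphi(u,\cdot)+\theta$ for a constant $\theta$. By (18), row $u'$ of every member of $\mathcal Q$ is $e^\theta$ times row $u$. This would give $P$ two proportional rows. ∎

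### B. Proof of Lemma 4

Here $\beta$ is fixed. Put $T_0=(\mathbf W,\mathbf K,F)$, $A=(\tilde{\mathbf X},\mathbf U)$ and $B=(\tilde{\mathbf Y},\mathbf V)$. Fix any ordering of the output indices, and let a subscript $<j$ select the predecessors of $j$. Let $R_j$ be the random distribution of $S_j$ given $(T_0,\mathbf S_{<j})$.

*Step 1: The entropy bounds are tight.* By (7),
$$\sum_j\mathbb E\,\mathbb H(R_j)=\mathbb H(\mathbf S|T_0)\ge m\mathbb H(P)-n\kappa-o(n)=nH_0-o(n).\tag{20}$$
By (2) and the chain rule,
$$nI_0\ge\mathbb I(A;\mathbf V|T_0)=\sum_j\Big[\mathbb I(\mathbf U_{<j};V_j|T_0\mathbf V_{<j})+\mathbb E\,\mathbb I(R_j)+\mathbb I(A;V_j|T_0\mathbf S_{<j}U_j)\Big].\tag{21}$$
Lemma 3(a) gives $\mathbb E_P\varphi=\lambda I_0-H_0$. Together with (7) and (20), this implies
$$0\le\sum_j\mathbb E\,\Gamma(R_j)\le\lambda\Big(\sum_j\mathbb E\,\mathbb I(R_j)-nI_0\Big)+o(n).$$
In view of (21), we conclude that
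$$\sum_j\mathbb E\,\Gamma(R_j)=o(n),\qquad\sum_j\mathbb E\,\mathbb I(R_j)=nI_0-o(n).\tag{22}$$
The first and third terms in (21) therefore sum to $o(n)$. The same holds with the parties exchanged. All these bounds are uniform in the ordering.

*Step 2: The distributions $R_j$ hardly depend on the ordering.* Write $L_j\approx L'_j$ if $\frac1m\sum_j\mathbb E\,\mathbb V(L_j,L'_j)\to0$ uniformly in the ordering. By (22) and compactness, $R_j$ is close to $\mathcal Q$ in this sense. Step 1 and Pinsker's inequality give
$$(\text{the $\mathcal U$-marginal of }R_j)\approx p_{U_j|T_0\mathbf U_{<j}},\qquad p_{V_j|T_0A\mathbf V_{<j}}\approx R_j(\cdot|U_j).\tag{23}$$

The injective maps in Lemma 3(c) have uniformly continuous inverses, because $\mathcal Q$ is compact. The first relation in (23) thus shows that $R_j$ is approximated by a $\mathcal Q$-valued function of $(T_0,A)$. Averaging the second relation conditionally on $(T_0,A)$ gives
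$$p_{V_j|T_0A}\approx R_j(\cdot|U_j).\tag{24}$$
Let $R_j^*\in\mathcal Q$ minimize the distance between $R_j^*(\cdot|U_j)$ and $p_{V_j|T_0A}$. This choice does not depend on the ordering. By (24) and Lemma 3(c), $R_j\approx R_j^*$.

*Step 3: A few outputs reveal these distributions.* Let $\epsilon_n\to0$ be a positive bound on the average error in $R_j\approx R_j^*$. Choose the ordering uniformly at random. At one of its first $\lceil m\sqrt{\epsilon_n}\rceil$ positions, the expected error is at most $\sqrt{\epsilon_n}$. Given its set of predecessors, the index at that position is uniform over the remaining indices.

There is consequently a set $\mathcal J$ of size $o(n)$ such that $T=(T_0,\mathbf S_{\mathcal J})$ satisfies
$$p_{S_j|T}\approx R_j^*.\tag{25}$$
For an ordering that begins with $\mathcal J$, continuity of entropy gives
$$\mathbb T(\mathbf S|T)=\sum_{j\notin\mathcal J}\mathbb E\big[\mathbb H(p_{S_j|T})-\mathbb H(R_j)\big]=o(n).$$
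This proves (a).

*Step 4: The source keeps its entropy.* By (1), $p_{V_j|T_0A}=p_{V_j|T_0\tilde{\mathbf X}}$. Equations (24) and (25) show that $(T,\tilde{\mathbf X})$ determines approximations to both $R_j^*$ and $R_j^*(\cdot|U_j)$. By Lemma 3(c) and compactness, distinct conditional rows of a member of $\mathcal Q$ are uniformly separated. Hence $U_j$ can be estimated from $(T,\tilde{\mathbf X})$ with vanishing average error.

Fano's inequality gives $\mathbb H(\mathbf U|T\tilde{\mathbf X})=o(n)$. Symmetrically, $\mathbb H(\mathbf V|T\tilde{\mathbf Y})=o(n)$. By the chain rule, (20) and (22),
$$\begin{aligned}\mathbb H(\tilde{\mathbf X}|T)+\mathbb H(\tilde{\mathbf Y}|T)&\ge\mathbb H(\mathbf U|T)+\mathbb H(\mathbf V|T)-o(n)\\&\ge\sum_{j\notin\mathcal J}\mathbb E\big[\mathbb H(R_j)+\mathbb I(R_j)\big]-o(n)\\&\ge n\mathbb H(\tilde X|W)+n\mathbb H(\tilde Y|W)-o(n).\end{aligned}$$
Each entropy on the left is at most its counterpart on the right, since $T$ includes $\mathbf W$. This proves (b). ∎
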